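\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{{\vec n}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Angelesco Systems via Normal Families]{Strong Asymptotics for Angelesco Systems via Normal Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C05, 41A20, 41A21}

\keywords{Hermite-Pad\'e approximation, multiple orthogonal polynomials, complex weights, Fisher-Hartwig singularities, strong asymptotics, normal families}

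\begin{abstract}
A short proof is given of Yattselev's theorem on strong asymptotics of type II Hermite-Pad\'e approximants to Angelesco systems with complex Fisher-Hartwig weights along ray sequences of multi-indices. The matrix Riemann-Hilbert analysis and all of its local model problems are replaced by a weighted $L^2$ bound, a normal family argument, and Liouville's theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $[a_1,b_1],\ldots,[a_p,b_p]$ be pairwise disjoint real intervals and $\vec f=(f_1,\ldots,f_p)$ be the vector of Cauchy transforms
\begin{equation}
\label{f}
f_i:=\Ca\rho_i, \qquad (\Ca g)(z):=\frac1{2\pi\ic}\int\frac{g(x)}{x-z}\,\dd x,
\end{equation}
of integrable complex-valued weights $\rho_i$ supported on $[a_i,b_i]$. For $\n\in\N^p$, a type II \emph{Hermite-Pad\'e approximant} to $\vec f$ consists of rational functions $P_\n^{(i)}/Q_\n$ whose numerators and common denominator satisfy
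\begin{equation}
\label{linsys}
\left\{
\begin{array}{l}
Q_\n\not\equiv0, \qquad \deg Q_\n\leq|\n|:=n_1+\cdots+n_p, \medskip \\
R_\n^{(i)}(z):=\big(Q_\n f_i-P_\n^{(i)}\big)(z)=\mathcal O\big(z^{-n_i-1}\big), \quad z\to\infty, \quad i\in\{1,\ldots,p\}.
\end{array}
\right.
\end{equation}
These are $|\n|$ homogeneous linear conditions on $|\n|+1$ coefficients, so a solution exists. Since $Q_\n f_i-\Ca(Q_\n\rho_i)$ is a polynomial, the remainders are given by
\begin{equation}
\label{R}
R_\n^{(i)}=\Ca(Q_\n\rho_i).
\end{equation}

When each $\rho_i$ has constant argument, $\vec f$ is a system of the kind introduced by Angelesco \cite{Ang19}, and $Q_\n$ has exactly $n_i$ zeros on $[a_i,b_i]$. In this setting Gonchar and Rakhmanov \cite{GR81} found the $|\n|$-th root asymptotics along \emph{ray sequences}
\begin{equation}
\label{ray}
n_i/|\n|\to c_i>0 \quad\text{as}\quad |\n|\to\infty, \qquad c_1+\cdots+c_p=1.
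\end{equation}
Their answer involves a vector equilibrium problem. Write $V^\nu(z):=-\int\log|z-t|\,\dd\nu(t)$ for the logarithmic potential of $\nu$. It is shown in \cite{GR81} that the energy
\begin{equation}
\label{energy}
I[\vec\nu]:=\sum_{i=1}^p\int V^{\nu_i+\nu}\dd\nu_i, \qquad \nu:=\nu_1+\cdots+\nu_p,
\end{equation}
has a unique minimizer $\vec\omega$ among the vectors of positive measures $\nu_i$ of mass $c_i$ on $[a_i,b_i]$. Moreover, each $\Delta_i:=\supp\omega_i$ is a non-degenerate interval and, with $\omega:=\omega_1+\cdots+\omega_p$, there are constants $\ell_i$ such that
\begin{equation}
\label{equil}
V^{\omega_i+\omega}=\ell_i \quad\text{on}\quad \Delta_i, \qquad V^{\omega_i+\omega}>\ell_i \quad\text{on}\quad [a_i,b_i]\setminus\Delta_i.
\end{equation}
The interval $\Delta_i$ can be smaller than $[a_i,b_i]$, which is known as the \emph{pushing effect}.

Strong asymptotics for $p=1$ goes back to Szeg\H{o} for positive weights and was obtained by Nuttall \cite{Nut90} for a class of complex ones. Diagonal multi-indices were treated by Aptekarev \cite{Ap88} for $p=2$ and by Aptekarev and Lysov \cite{ApLy10} for all $p$. Yattselev \cite{Ya16} then covered all ray sequences \eqref{ray} and complex weights with Fisher-Hartwig singularities. His proof is a steepest descent analysis of a Riemann-Hilbert problem of size $p+1$, with local parametrices of confluent hypergeometric, Bessel, Airy, and Painlev\'e XXXIV type. The last of these is needed because the endpoints of the supports move with $\n$ and may run into a singular point of the weight. It requires its own solvability theory and three further steepest descent analyses.

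Later, the Riemann-Hilbert method gave error bounds uniform in $\n$ for $p=2$ and analytic weights \cite{Ya25}. Aptekarev, Denisov, and Yattselev \cite{ADY24} treated positive measures of Szeg\H{o} type by extending Totik's theorem on varying weights \cite{Totik}, see also \cite{DY26}. That approach relies on positivity and does not cover complex weights.

The aim of this paper is to prove the theorem of \cite{Ya16}, under the same hypotheses, by elementary function theory. We divide $Q_\n$ and $R_\n^{(i)}$ by their expected exponential growth and scale them to have size one on fixed circles around the intervals. A single contour integral then bounds a weighted $L^2$ norm of $Q_\n$. This bound leads to a normal family. Every limit point, once divided by the Szeg\H{o} function, is holomorphic on a compact Riemann surface and hence constant. Hard edges, soft edges, and the transitions between them never have to be told apart. Besides \eqref{energy}--\eqref{equil}, only textbook facts are used.

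Several ingredients have a history. The two propositions of the next section are versions of those in \cite{Ya16}, and our proofs of them borrow from there the comparison of energies and the use of a Cauchy integral. The scalar boundary relation \eqref{glue} underlies Nuttall's method \cite{Nut90}. Testing non-Hermitian orthogonality against $\overline{Q(\bar z)}$ times a factor that corrects the argument of the weight is familiar from work on zero distribution \cite{BKT05,BY09}. Lemma~\ref{lem:sector} expresses local sectoriality, a standard notion for Toeplitz operators \cite{BS06}; Toeplitz methods were applied to complex weights by Magnus \cite{Mag87}. Building polynomials by cutting a measure into pieces of equal mass is classical \cite{Totik}, although we have not seen the estimate in Lemma~\ref{lem:T}, which needs no information on the density. Finally, Piorkowski \cite{Pio19} showed that an a priori $L^p$ bound can take the place of local parametrices. In his application, to positive weights on one interval, the bound is supplied by Szeg\H{o}'s theorem, whereas here it is derived from \eqref{linsys} directly.

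\section{Main Results}
\label{sec:MR}

Fix $\vec c$ as in \eqref{ray}. Let $\RS$ be the compact Riemann surface with the sheets $\RS^{(0)}:=\overline\C\setminus\bigcup_i\Delta_i$ and $\RS^{(i)}:=\overline\C\setminus\Delta_i$, $i\in\{1,\ldots,p\}$, in which the upper (lower) bank of $\Delta_i$ on $\RS^{(i)}$ is identified with its lower (upper) bank on $\RS^{(0)}$. These banks form a cycle $\boldsymbol\Delta_i$. By the Riemann-Hurwitz formula, $\RS$ has genus zero. We write $z^{(k)}$ for the point of $\RS^{(k)}$ above $z$ and $F^{(k)}(z):=F(z^{(k)})$. The subscripts $\pm$ denote traces from the upper and lower half-planes. Thus, continuity of $F$ across $\boldsymbol\Delta_i$ means that $F^{(i)}_\pm=F^{(0)}_\mp$.

The objects $\omega_{\n,i}$, $\omega_\n$, $\ell_{\n,i}$, $\Delta_{\n,i}$, and $\RS_\n$ are defined in the same way with $\n/|\n|$ in place of $\vec c$. Let $\Phi_\n$ be the rational function on $\RS_\n$ with a pole of order $|\n|$ at $\infty^{(0)}$, a zero of order $n_i$ at each $\infty^{(i)}$, no other zeros or poles, and $\Phi_\n^{(0)}(z)z^{-|\n|}\to1$ as $z\to\infty$. Put
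\[
E_{\n,i}(z):=\exp\left\{|\n|\int\log(z-t)\,\dd\omega_{\n,i}(t)\right\}.
\]
As $|\n|\omega_{\n,i}$ has integer mass $n_i$, this function is holomorphic and non-vanishing in $\C\setminus\Delta_{\n,i}$. It is conjugate-symmetric and behaves like $z^{n_i}$ at infinity.

\begin{proposition}
\label{prop:phi}
There are real constants $\gamma_{\n,i}$ with $|\gamma_{\n,i}|=e^{-|\n|\ell_{\n,i}}$ such that
\begin{equation}
\label{Phi}
\Phi_\n^{(0)}=E_{\n,1}\cdots E_{\n,p}, \qquad \Phi_\n^{(i)}=\gamma_{\n,i}/E_{\n,i}, \quad i\in\{1,\ldots,p\}.
\end{equation}
Along a sequence \eqref{ray}, $\omega_{\n,i}\to\omega_i$ in the weak$^*$ sense, $\limsup\ell_{\n,i}\leq\ell_i$, and the endpoints of $\Delta_{\n,i}$ converge to those of $\Delta_i$.
\end{proposition}

Proposition~\ref{prop:phi} is proved in Section~\ref{sec:geometry}. As in \cite{Ya16}, the weights are assumed to have the form
\begin{equation}
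\label{rho}
\rho_i(x)=\rho_{\mathsf r,i}(x)\prod_{j=0}^{J_i}|x-x_{ij}|^{\alpha_{ij}}\prod_{j\geq1:\;x_{ij}<x}\beta_{ij},
\end{equation}
where $\rho_{\mathsf r,i}$ is holomorphic and has no zeros near $[a_i,b_i]$, $a_i=x_{i0}<\cdots<x_{iJ_i}=b_i$, $\alpha_{ij}>-1$, and $\beta_{ij}\in\C\setminus(-\infty,0]$. Set
\[
\vartheta_{ij}:=\arg(\beta_{ij})/\pi\in(-1,1).
\]
Let $X_i$ consist of the endpoints of $\Delta_i$ and the points $x_{ij}\in\Delta_i$. Denote by $w_i$ the square root of the monic quadratic vanishing at the endpoints of $\Delta_i$, holomorphic in $\C\setminus\Delta_i$ and such that $w_i(z)/z\to1$ at infinity. The symbol $\sim$ means that the ratio of the two sides stays between two positive constants.

\begin{proposition}
\label{prop:szego}
There is exactly one function $S$, holomorphic and non-vanishing in $\RS\setminus\bigcup_i\boldsymbol\Delta_i$ with $S^{(0)}(\infty)=1$, that has the following properties for each $i$. It has continuous non-vanishing traces on $\Delta_i\setminus X_i$ and
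\begin{equation}
\label{Sjump}
S^{(i)}_\pm=S^{(0)}_\mp\,\rho_iw_{i+} \quad\text{on}\quad \Delta_i\setminus X_i.
\end{equation}
Near an endpoint $e$ of $\Delta_i$,
\begin{equation}
\label{Send}
\big|S^{(0)}(z)\big|\sim\big|S^{(i)}(z)\big|^{-1}\sim|z-e|^{-(2\alpha+1)/4},
\end{equation}
where $\alpha=\alpha_{ij}$ if $e=x_{ij}$ for some $j$, and $\alpha=0$ if not. Near a point $x_{ij}$ interior to $\Delta_i$,\footnote{In the arXiv version of \cite{Ya16} the analog of \eqref{Smid} is printed with the opposite sign of $\arg\beta_{ij}$. The function constructed in Section~6 and used in Section~8.2 of that paper has the sign given here.}
\begin{equation}
\label{Smid}
\big|S^{(0)}(z)\big|\sim\big|S^{(i)}(z)\big|^{-1}\sim|z-x_{ij}|^{-(\alpha_{ij}\mp\vartheta_{ij})/2}, \qquad \pm\im z>0.
\end{equation}
\end{proposition}

Proposition~\ref{prop:szego} is proved in Section~\ref{sec:szego}. We can now state the main theorem of \cite{Ya16}.

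\begin{theorem}
\label{thm:SA}
Let $\vec f$ be given by \eqref{f} and \eqref{rho}, and let $\{\n\}$ satisfy \eqref{ray}. If $|\n|$ is large, every solution $Q_\n$ of \eqref{linsys} has degree $|\n|$, so there is only one monic solution. For this solution,
\[
\left\{
\begin{array}{lll}
Q_\n &=& \big[1+o(1)\big]S^{(0)}\Phi_\n^{(0)}, \medskip \\
R_\n^{(i)} &=& \big[1+o(1)\big]S^{(i)}\Phi_\n^{(i)}/w_i, \quad i\in\{1,\ldots,p\},
\end{array}
\right.
\]
locally uniformly in $\overline\C\setminus\bigcup_i[a_i,b_i]$.
\end{theorem}

In \cite{Ya16}, $S$ and $\Phi_\n$ are multiplied by constants so that the product of all branches of each equals $1$. A factor $C_\n$ then restores the normalization at infinity, so the product $C_\n S\Phi_\n$ there is our $S\Phi_\n$. Theorem~\ref{thm:SA} is proved in Section~\ref{sec:proof}. Like the original statement, it asserts no rate of convergence. The Riemann-Hilbert method can provide one, and our argument does not.

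\section{Geometry}
\label{sec:geometry}

We use two standard facts about potentials. By the continuity principle \cite[Thm.~II.3.5]{ST97}, $V^\nu$ is continuous in $\C$ if its restriction to $\supp\nu$ is continuous. By the principle of descent \cite[Thm.~I.6.8]{ST97}, if measures $\nu_k$ on a fixed compact set converge weak$^*$ to $\nu$ and $z_k\to z$, then $V^\nu(z)\leq\liminf V^{\nu_k}(z_k)$ and $\int V^\nu\dd\nu\leq\liminf\int V^{\nu_k}\dd\nu_k$.

\subsection{Proof of Proposition~\ref{prop:phi}}

By \eqref{equil}, $2V^{\omega_{\n,i}}=\ell_{\n,i}-\sum_{k\neq i}V^{\omega_{\n,k}}$ on $\Delta_{\n,i}$. Hence, $V^{\omega_{\n,i}}$ is continuous in $\C$, and so is $V^{\omega_i}$ for the same reason. In particular, $\omega_{\n,i}$ has no atoms, and $E_{\n,i}$ extends continuously to each bank of $\Delta_{\n,i}$ with
\begin{equation}
\label{Etrace}
E_{\n,i\pm}(x)=|E_{\n,i}(x)|\,e^{\pm\pi\ic\mu(x)}, \qquad \mu(x):=|\n|\,\omega_{\n,i}\big([x,\infty)\big).
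\end{equation}
The function $E_{\n,i+}E_{\n,i-}\prod_{k\neq i}E_{\n,k}$ is real and continuous on $\Delta_{\n,i}$, and its modulus is $e^{-|\n|\ell_{\n,i}}$ by \eqref{equil}. It is therefore a constant, which we call $\gamma_{\n,i}$. With this choice the right-hand sides of \eqref{Phi} define a function continuous across all the cycles of $\RS_\n$. By Morera's theorem it is rational, and it has the zeros, poles, and normalization of $\Phi_\n$.

Assume \eqref{ray}. The vectors with components $(n_i/c_i|\n|)\,\omega_i$ are admissible for the problem defining $\vec\omega_\n$, and their energies tend to $I[\vec\omega]$. Thus, $\limsup I[\vec\omega_\n]\leq I[\vec\omega]$. The functional $I$ is weak$^*$ lower semicontinuous by the principle of descent and the disjointness of the intervals. So every limit point of $\{\vec\omega_\n\}$ is a minimizer for $\vec c$, that is, $\vec\omega_\n\to\vec\omega$. Next, \eqref{equil} and the continuity of $V^{\omega_i}$ give
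\[
c_i\ell_{\n,i}\leq\int V^{\omega_{\n,i}+\omega_\n}\dd\omega_i=\int V^{\omega_i}\dd(\omega_{\n,i}+\omega_\n)\to\int V^{\omega_i}\dd(\omega_i+\omega)=c_i\ell_i.
\]
If $x$ is a limit point of points $x_\n\in\Delta_{\n,i}$, the principle of descent now yields $V^{\omega_i+\omega}(x)\leq\ell_i$, so $x\in\Delta_i$ by \eqref{equil}. Conversely, weak$^*$ convergence shows that every neighborhood of a point of $\Delta_i$ meets $\Delta_{\n,i}$ for large $|\n|$. Hence, the endpoints converge. \qed

\subsection{The Ratio of Two Branches}

Set $\psi_{\n,i}:=\Phi_\n^{(i)}/\Phi_\n^{(0)}$. By \eqref{Phi},
\[
|\psi_{\n,i}|=\exp\big\{|\n|\big(V^{\omega_{\n,i}+\omega_\n}-\ell_{\n,i}\big)\big\}.
\]
It follows from \eqref{equil} and Proposition~\ref{prop:phi} that
\begin{equation}
\label{psi1}
|\psi_{\n,i}|=1 \quad\text{on}\quad \Delta_{\n,i}, \qquad |\psi_{\n,i}|\geq1 \quad\text{on}\quad [a_i,b_i],
\end{equation}
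and that, along \eqref{ray},
\begin{equation}
\label{psi2}
|\psi_{\n,i}|\to\infty \quad\text{uniformly on compact subsets of}\quad [a_i,b_i]\setminus\Delta_i.
\end{equation}
Let $d$ be the diameter of $\bigcup_k[a_k,b_k]$. For $x,t$ in this union and $y\in\R$ we have $|x+\ic y-t|^2\geq(1+y^2/d^2)|x-t|^2$. Since $\omega_{\n,i}+\omega_\n$ has mass at least $1$, we obtain
\begin{equation}
\label{psi3}
|\psi_{\n,i}(x+\ic y)|\leq\big(1+y^2/d^2\big)^{-|\n|/2}, \qquad x\in\Delta_{\n,i}.
\end{equation}

\section{Szeg\H{o} Function}
\label{sec:szego}

This section contains the proof of Proposition~\ref{prop:szego}. The ratio of two functions with the stated properties is holomorphic and bounded on $\RS$ minus a finite set. It is therefore constant, which gives uniqueness.

To construct $S$, let $\chi$ map $\RS$ conformally onto $\overline\C$ with $\chi(\infty^{(0)})=\infty$. Then $L_i:=\chi(\boldsymbol\Delta_i)$ is an analytic Jordan curve with interior $\chi(\RS^{(i)})$. Its positive orientation runs from left to right along the upper bank of $\Delta_i$ on $\RS^{(i)}$, and back along the lower bank. For $t\in L_i$ lying above $x\in\Delta_i$, let $\lambda(t)$ be the following logarithm of $(\rho_iw_{i+})(x)$:
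\[
\lambda(t):=\log\big(\ic\rho_{\mathsf r,i}(x)\big)+\log|w_i(x)|+\sum_{j=0}^{J_i}\alpha_{ij}\log|x-x_{ij}|+\sum_{j\geq1:\;x_{ij}<x}\log\beta_{ij}.
\]
Here the first term is continuous in $x$ and $\im\log\beta_{ij}=\pi\vartheta_{ij}$. Put
\[
S:=e^{\Lambda\circ\chi}, \qquad \Lambda(\tau):=\frac1{2\pi\ic}\oint_L\frac{\lambda(t)}{t-\tau}\,\dd t, \qquad L:=\bigcup_iL_i.
\]
Then $S^{(0)}(\infty)=1$, and \eqref{Sjump} follows from the Sokhotski-Plemelj formulae \cite[\S4]{Gakhov}.

Let $t_0\in L_i$ lie above $e\in X_i$. Near $t_0$, up to a Lipschitz function, $\lambda(t)$ equals $A\log|t-t_0|$ plus a step function that increases by $B$ as $t$ passes $t_0$. If $e$ is an endpoint of $\Delta_i$, then $|t-t_0|^2\sim|x-e|$, so $A=2\alpha+1$ and $B=0$. If $e=x_{ij}$ is an interior point, then $A=\alpha_{ij}$, while $B=\log\beta_{ij}$ on the upper bank of $\RS^{(i)}$ and $B=-\log\beta_{ij}$ on the lower one. We have the classical formula \cite[\S8]{Gakhov}
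\begin{equation}
\label{local}
\Lambda(\tau)=\left(\pm\frac A2-\frac B{2\pi\ic}\right)\log(\tau-t_0)+\mathcal O(1), \qquad \tau\to t_0,
\end{equation}
with the upper sign inside $L_i$ and the lower sign outside. Indeed, as $t$ passes $t_0$, the inner trace of $\arg(t-t_0)$ drops by $\pi$ and the outer trace rises by $\pi$. So the jump of the main term in \eqref{local} differs from $\lambda$ by a Lipschitz function, whose Cauchy integral over an arc around $t_0$ is bounded near $t_0$. After both are subtracted from $\Lambda$, the rest is holomorphic in a punctured neighborhood of $t_0$. It is square integrable with respect to area, because $\lambda\in L^3$ gives $|\Lambda|=\mathcal O(\dist(\cdot,L)^{-1/3})$. Hence, its singularity is removable. Taking real parts in \eqref{local} gives \eqref{Send} and \eqref{Smid}. \qed

\section{Auxiliary Results}
\label{sec:aux}

From now on $\{\n\}$ satisfies \eqref{ray}, $|\n|$ is large, and $C$ denotes positive constants that depend neither on $\n$ nor on $z$. Fix open disks $O_i\supset[a_i,b_i]$, centered on $\R$ and with pairwise disjoint closures. Let $\Gamma_i$ be their positively oriented boundaries.

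\begin{lemma}
\label{lem:mean}
Let $m\geq1$. If $F$ is holomorphic in the disk $|t-z|<\delta$ and $|F(t)|\leq M|\im t|^{-m}$ there, then $|F(z)|\leq9^mM\delta^{-m}$.
\end{lemma}
\begin{proof}
The function $|F|^{1/(2m)}$ is subharmonic, and the area mean of $|\im t|^{-1/2}$ over the disk is at most $3\delta^{-1/2}$.
\end{proof}

If $\phi$ is holomorphic on a closed disk that contains the support of an integrable function $g$, then
\begin{equation}
\label{comm}
\phi\,\Ca g-\Ca(\phi g) \quad\text{is holomorphic on this disk,}
\end{equation}
since $(\phi(z)-\phi(x))/(x-z)$ is holomorphic in $z$.

\begin{lemma}
\label{lem:cauchy}
Let $f\in L^1[a_i,b_i]$ and suppose that $F-\Ca f$ extends holomorphically to $\overline O_i$. Then
\[
\int f\,\dd x=-\oint_{\Gamma_i}F\,\dd z \quad\text{and}\quad |F(z)|\leq\frac C{|\im z|}\Big(\max_{\Gamma_i}|F|+\|f\|_{L^1}\Big), \quad z\in O_i\setminus\R.
\]
\end{lemma}
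\begin{proof}
The equality follows from the theorems of Cauchy and Fubini. For the inequality, apply the maximum principle to $F-\Ca f$ and use $|\Ca f(z)|\leq\|f\|_{L^1}/\dist(z,[a_i,b_i])$.
\end{proof}

\begin{lemma}
\label{lem:sector}
There is a polynomial $h_i$ such that $\re(h_i\rho_i)\geq|\rho_i|$ on $[a_i,b_i]\setminus\{x_{ij}\}$.
\end{lemma}
\begin{proof}
The function $\rho_i/|\rho_i|$ has one-sided limits at each point, and they are never antipodal because $\beta_{ij}\notin(-\infty,0]$. Hence, near each point of $[a_i,b_i]$ the inequality $\re(h\rho_i/|\rho_i|)\geq2$ holds with some constant $h$. A partition of unity produces a continuous function $h$ for which it holds throughout. Take a polynomial $h_i$ with $|h_i-h|\leq1$ on $[a_i,b_i]$.
\end{proof}

The last lemma gives polynomials that imitate $E_{\n,i}$. We can afford to lose a fixed power of the distance to the endpoints, and this is why their nature plays no role.

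\begin{lemma}
\label{lem:T}
There are polynomials $T_{\n,i}$ such that
\[
|T_{\n,i}|\leq C|E_{\n,i}| \quad\text{on}\quad [a_i,b_i]\cup\Gamma_i, \qquad |T_{\n,i}(z)|\geq C^{-1}|\im z|^5|E_{\n,i}(z)| \quad\text{in}\quad O_i.
\]
\end{lemma}
\begin{proof}
Write $E:=E_{\n,i}$, $\psi:=\psi_{\n,i}$, $[a,b]:=\Delta_{\n,i}$, and $\delta(z):=\dist(z,[a,b])$. By Proposition~\ref{prop:phi}, $b-a\geq C^{-1}$. The function $\mu$ from \eqref{Etrace} is continuous and decreases strictly from $n_i$ to $0$ on $[a,b]$. Define $t_k\in(a,b)$ by $\mu(t_k)=k-1/2$ and put
\[
P(z):=\prod_{k=1}^{n_i}(z-t_k), \qquad v(z):=(z-a)(z-b), \qquad T_{\n,i}:=v^2P.
\]
The number $\kappa(t)$ of the points $t_k>t$ is an integer nearest to $\mu(t)$. Thus, $s:=\kappa-\mu$ satisfies $|s|\leq1/2$ and $s(a)=s(b)=0$. Integration by parts gives
\[
\frac{P(z)}{E(z)}=\exp\left\{\int_a^b\frac{s(t)}{t-z}\,\dd t\right\}.
\]
The imaginary part of the exponent is less than $\pi/2$ in absolute value. Its real part is bounded in absolute value by $\frac12\int_a^b|t-z|^{-1}\dd t\leq\log\big(1+2(b-a)/\delta(z)\big)$. Therefore,
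\begin{equation}
\label{PE}
\re(P/E)>0 \quad\text{and}\quad C^{-1}\delta\leq|P/E|\leq C/\delta \quad\text{in}\quad \overline O_i\setminus[a,b].
\end{equation}
Since $|v|\geq\delta^2$ everywhere and $|v|\leq C\delta$ on $[a_i,b_i]\setminus[a,b]$, this proves all the claims except for the upper bound on $(a,b)$.

Let $D\subset O_i$ be the open disk with diameter $[a,b]$. Since $\psi_\pm=E_\mp/E_\pm$ on $(a,b)$, both traces of $E(1+\psi)$ are equal to $2|E|\cos(\pi\mu)$. This function is therefore holomorphic in $D$ and vanishes at each $t_k$. Consequently,
\[
g:=\frac{1+\psi}{P/E}
\]
is holomorphic in $D$. Off the real line its numerator and denominator have positive real parts, by \eqref{psi3} and \eqref{PE}, so $g\notin(-\infty,0]$ there. On $(a,b)$ we have $g\geq0$, because $(-1)^\kappa P\geq0$ and $(-1)^\kappa\cos(\pi\mu)=\cos(\pi s)\geq0$. Thus, $g$ omits the negative numbers, and it omits $0$ as well by the open mapping theorem. Hence, the principal branch $u:=g^{-1/2}$ has positive real part in $D$.

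At the point $z_0:=(a+b)/2+\ic(b-a)/4$ we have $|\psi(z_0)|\leq1/2$ by \eqref{psi3}, so $|u(z_0)|\leq C$ by \eqref{PE}. In the coordinate $\zeta:=(2z-a-b)/(b-a)$, the Schwarz-Pick lemma gives $|\dd u/\dd\zeta|\leq2|u|/(1-|\zeta|^2)$. Integrating from $z_0$ to the center of $D$ and then to $x\in(a,b)$, we get
\[
|u(x)|\leq3|u(z_0)|\frac{1+|\zeta(x)|}{1-|\zeta(x)|}\leq\frac C{|v(x)|}.
\]
It follows that $|v^2P|=|v|^2|u|^2|1+\psi_\pm||E|\leq C|E|$ on $(a,b)$.
\end{proof}

\section{Normal Family Analysis}
\label{sec:proof}

For each $\n$ take any solution of \eqref{linsys} and set
\[
q_\n:=Q_\n/\Phi_\n^{(0)}, \qquad r_{\n,i}:=R_\n^{(i)}/\Phi_\n^{(i)}.
\]
By \eqref{linsys}, $q_\n$ is holomorphic in $\overline\C\setminus\bigcup_i\Delta_{\n,i}$, while $r_{\n,i}$ is holomorphic in $\overline\C\setminus[a_i,b_i]$ and vanishes at infinity. Instead of making $Q_\n$ monic, we scale it so that
\begin{equation}
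\label{norm}
\max_{1\leq i\leq p}\,\max_{\Gamma_i}\big(|q_\n|+|r_{\n,i}|\big)=1.
\end{equation}
By the maximum principle, $|q_\n|\leq1$ outside of $\bigcup_iO_i$ and $|r_{\n,i}|\leq1$ outside of $O_i$.

\subsection{A Priori Estimates}

\begin{lemma}
\label{lem:apriori}
There is $m\geq1$, independent of $\n$, such that for all $i$ and $z\in O_i\setminus\R$
\begin{align}
\label{product}
|r_{\n,i}(z)\,q_\n(\bar z)| &\leq C|\im z|^{-1}, \\
\label{growth}
|q_\n(z)|+|r_{\n,i}(z)| &\leq C|\im z|^{-m}.
\end{align}
\end{lemma}
\begin{proof}
Fix $i$ and drop the indices $\n$ and $i$ from $Q$, $R$, $q$, $r$, $\rho$, $\psi$, $\gamma$, $h$, $T$, and $E$. We apply Lemma~\ref{lem:cauchy} to three pairs $(F,f)$. For the first two its hypothesis follows from \eqref{R} and \eqref{comm}.

The function $G:=\prod_{k\neq i}E_{\n,k}$ is holomorphic, conjugate-symmetric, and non-vanishing on $\overline O_i$. Since $\gamma G=|E|^2G^2>0$ on $\Delta_{\n,i}$, it holds that $\gamma G>0$ on $[a_i,b_i]$. Multiply $R=\Ca(Q\rho)$ by $\overline{Q(\bar z)}/(\gamma G(z))$. In view of \eqref{Phi}, this produces the pair
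\[
F(z)=r(z)\overline{q(\bar z)}, \qquad f=\frac{|Q|^2}{\gamma G}\,\rho=\frac{|q|^2}{|\psi|}\,\rho.
\]
By \eqref{norm}, $|F|\leq1$ on $\Gamma_i$. Lemma~\ref{lem:sector} and the equality in Lemma~\ref{lem:cauchy}, used for $(hF,hf)$, now give the key bound
\begin{equation}
\label{L2}
\int_{a_i}^{b_i}\frac{|q|^2}{|\psi|}\,|\rho|\,\dd x\leq\re\int_{a_i}^{b_i}hf\,\dd x=-\re\oint_{\Gamma_i}hF\,\dd z\leq C.
\end{equation}
Thus, $\|f\|_{L^1}\leq C$, and the inequality in Lemma~\ref{lem:cauchy} yields \eqref{product}.

Next, multiply $R=\Ca(Q\rho)$ by $T/\gamma$ to get $F=rT/E$ and $f=QT\rho/\gamma$. By Lemma~\ref{lem:T}, $|F|\leq C$ on $\Gamma_i$ and $|f|\leq C|q\rho/\psi|$ on $[a_i,b_i]$. The Cauchy-Schwarz inequality, \eqref{L2}, and \eqref{psi1} give
\[
\|f\|_{L^1}\leq C\left(\int_{a_i}^{b_i}\frac{|\rho|}{|\psi|}\,\dd x\right)^{1/2}\leq C.
\]
Hence, $|F(z)|\leq C/|\im z|$, and the lower bound in Lemma~\ref{lem:T} shows that $|r(z)|\leq C|\im z|^{-6}$.

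Finally, fix a monic polynomial $\Pi$, independent of $\n$, whose zeros are the points $x_{ij}$ with multiplicities so high that $|\Pi|^2\leq C|\rho|$ on $[a_i,b_i]$. Take $F=\Pi q$, and let $f=\Pi(q_+-q_-)$ on $\Delta_{\n,i}$ and $f=0$ elsewhere. Since $q$ is continuous up to each bank of $\Delta_{\n,i}$, Cauchy's formula shows that $F-\Ca f$ is holomorphic on $\overline O_i$. As $|\psi|=1$ on $\Delta_{\n,i}$, \eqref{L2} gives $\|f\|_{L^1}\leq C$. Therefore, $|q(z)|\leq C|\im z|^{-1-\deg\Pi}$.
\end{proof}

By \eqref{growth}, Lemma~\ref{lem:mean}, and the bounds outside of the disks, the functions $q_\n$ are locally bounded in $\overline\C\setminus\bigcup_i\Delta_i$ and the functions $r_{\n,i}$ are locally bounded in $\overline\C\setminus[a_i,b_i]$. By Montel's theorem, every subsequence of $\{\n\}$ contains a further one along which
\begin{equation}
\label{limits}
q_\n\to q, \qquad r_{\n,i}\to r_i, \quad i\in\{1,\ldots,p\},
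\end{equation}
locally uniformly in these domains. The limits satisfy \eqref{product}, \eqref{growth}, and $r_i(\infty)=0$. They also satisfy \eqref{norm}, so they do not all vanish identically.

\subsection{Analytic Continuation of the Limits}

We work along a subsequence as in \eqref{limits}. Lemma~\ref{lem:mean} and Montel's theorem have the following consequence.
\begin{itemize}
\item[($*$)] If functions $H_\n$ are holomorphic in a disk $D$, satisfy $|H_\n(z)|\leq C|\im z|^{-m}$ there, and converge pointwise in $D\setminus\R$, then their limit extends holomorphically to $D$.
\end{itemize}

\begin{lemma}
\label{lem:cont}
Each $r_i$ extends holomorphically to $\overline\C\setminus\Delta_i$. On $\Delta_i\setminus X_i$ the functions $q$ and $r_i$ have continuous traces, and $r_{i\pm}=\pm\rho_iq_\mp$.
\end{lemma}
\begin{proof}
Let $D$ be a disk centered at a point of $[a_i,b_i]\setminus\Delta_i$ with $\overline D\subset O_i\setminus\Delta_i$. For large $|\n|$ the function $1/\Phi_\n^{(i)}$ is holomorphic on $\overline D$. Put $g_\n:=Q_\n\rho_i/\Phi_\n^{(i)}=q_\n\rho_i/\psi_{\n,i}$ on $D\cap[a_i,b_i]$ and $g_\n:=0$ elsewhere. By \eqref{R} and \eqref{comm}, $H_\n:=r_{\n,i}-\Ca g_\n$ is holomorphic in $D$. The functions $q_\n$ are uniformly bounded on $\overline D$, so $\|g_\n\|_{L^1}\to0$ by \eqref{psi2}. Hence, ($*$) applies by \eqref{growth} and shows that $r_i$ is holomorphic in $D$.

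Now let $D$ be a disk centered at a point of $\Delta_i\setminus X_i$, so small that $\overline D\cap X_i=\varnothing$ and $\rho_i$ continues to $\overline D$ as a non-vanishing holomorphic function. For large $|\n|$ we have $D\cap\R\subset\Delta_{\n,i}$. By \eqref{R} and the Sokhotski-Plemelj formulae, $R^{(i)}_{\n+}-R^{(i)}_{\n-}=\rho_iQ_\n$ on $D\cap\R$. Dividing by $\Phi^{(i)}_{\n\pm}=\Phi^{(0)}_{\n\mp}$, we obtain
\begin{equation}
\label{glue}
(r_{\n,i})_\pm=\big(\pm\rho_iq_\n+\psi_{\n,i}r_{\n,i}\big)_\mp \quad\text{on}\quad D\cap\R.
\end{equation}
So, for either choice of the sign, the function
\[
H_\n(z):=\left\{
\begin{array}{ll}
r_{\n,i}(z), & \pm\im z>0, \smallskip \\
\big(\pm\rho_iq_\n+\psi_{\n,i}r_{\n,i}\big)(z), & \pm\im z<0,
\end{array}
\right.
\]
is holomorphic in $D$. By \eqref{psi3}, $|\psi_{\n,i}|\leq1$ and $\psi_{\n,i}\to0$ in $D\setminus\R$. Thus, ($*$) applies again. It shows that $r_i$ in one half of $D$ and $\pm\rho_iq$ in the other are restrictions of a single holomorphic function.
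\end{proof}

\subsection{Identification of the Limits}

Define a function $U$ on $\RS$ by
\[
U^{(0)}:=q/S^{(0)}, \qquad U^{(i)}:=r_iw_i/S^{(i)}, \quad i\in\{1,\ldots,p\}.
\]

\begin{lemma}
\label{lem:U}
The function $U$ is a non-zero constant.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cont} and $r_i(\infty)=0$, $U$ is holomorphic on every sheet. Since $w_{i\pm}=\pm w_{i+}$, the same lemma and \eqref{Sjump} give
\[
U^{(i)}_\pm=\frac{\rho_iq_\mp w_{i+}}{S^{(0)}_\mp\rho_iw_{i+}}=U^{(0)}_\mp \quad\text{on}\quad \Delta_i\setminus X_i.
\]
Hence, $U$ is holomorphic on $\RS$, except possibly at the points $\boldsymbol e\in\boldsymbol\Delta_i$ that lie above some $e\in X_i$.

Near such a point, $|U|\leq C|\im z|^{-m'}$ for some $m'\geq1$, by \eqref{growth}, \eqref{Send}, and \eqref{Smid}. Applying Lemma~\ref{lem:mean} to the branches of $U$ in the disk with center $z$ and radius $|z-e|/2$, we get $|U|\leq C|z-e|^{-m'}$. So $\boldsymbol e$ is at worst a pole.

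Suppose that it is a pole of order $k\geq1$. Let $z=e\pm\ic y$, $y\downarrow0$, with the sign chosen so that $z^{(i)}\to\boldsymbol e$. The sheets are glued crosswise, so $\bar z^{(0)}\to\boldsymbol e$ as well. By \eqref{Send} and \eqref{Smid},
\begin{align*}
|r_i(z)q(\bar z)| &=\big|U^{(i)}(z)U^{(0)}(\bar z)\big|\,\frac{\big|S^{(i)}(z)S^{(0)}(\bar z)\big|}{|w_i(z)|} \\
&\sim\left\{
\begin{array}{ll}
y^{-k-1/2}, & e \text{ is an endpoint of } \Delta_i, \smallskip \\
y^{-2k\mp\vartheta_{ij}}, & e=x_{ij} \text{ is interior to } \Delta_i.
\end{array}
\right.
\end{align*}
Since $|\vartheta_{ij}|<1$, both exponents are less than $-1$, which contradicts \eqref{product}. Thus, $U$ is holomorphic on the compact surface $\RS$ and is therefore constant. It is not zero because $q,r_1,\ldots,r_p$ do not all vanish identically.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:SA}}

By \eqref{limits} and Lemma~\ref{lem:U}, every subsequence of $\{\n\}$ contains a further one along which
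\[
q_\n\to US^{(0)}, \qquad w_ir_{\n,i}\to US^{(i)}
\]
for some constant $U\neq0$. The convergence is locally uniform in $\overline\C\setminus\bigcup_i[a_i,b_i]$; for $w_ir_{\n,i}$ near infinity this follows from the maximum principle. In particular, $q_\n(\infty)\to U$ along this subsequence, and $q_\n(\infty)$ is the coefficient of $z^{|\n|}$ in $Q_\n$. The solutions of \eqref{linsys} were chosen arbitrarily, so only finitely many $\n$ can admit a solution of degree less than $|\n|$. For all other $\n$ the monic solution is unique, since the difference of two would be a solution of lower degree.

Passing to the monic solution divides $q_\n$ and $r_{\n,i}$ by $q_\n(\infty)$, after which the limits above no longer depend on the subsequence. Hence, along the whole sequence,
\[
\frac{Q_\n}{\Phi_\n^{(0)}}\to S^{(0)} \qquad\text{and}\qquad \frac{w_iR_\n^{(i)}}{\Phi_\n^{(i)}}\to S^{(i)}
\]
locally uniformly in $\overline\C\setminus\bigcup_i[a_i,b_i]$. As $S$ does not vanish, this proves the theorem. \qed

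\end{document}
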